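\documentclass[12pt]{amsart}

\usepackage{latexsym, amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of Shi's isoperimetric inequality]
{A short proof of Shi's isoperimetric inequality on asymptotically flat
manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shi bounded the isoperimetric profile of an asymptotically flat
three-manifold in terms of the Hawking masses along a weak inverse mean
curvature flow. We give a short proof of his inequality, which uses no
isoperimetric regions and needs no separate treatment of the jumps of the
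flow. We also derive the accompanying rigidity theorem for nonnegative
scalar curvature.
\end{abstract}

\maketitle

\section{Introduction}

Nonnegative scalar curvature tends to reduce the area needed to enclose a
given volume. Building on an idea of Brendle and Chodosh \cite{BC}, Shi
\cite{Shi} measured this effect by the Hawking mass. His result is a key
step in the proof that isoperimetric regions of all volumes exist in
asymptotically flat three-manifolds with nonnegative scalar curvature
\cite[Appendix K]{CCE}. The purpose of this note is to give it a simpler
proof. We begin with the notation.

\begin{defi}
A complete connected Riemannian three-manifold $(M,g)$ without boundary is
{\rm asymptotically flat} (AF) if the complement of some compact set is
diffeomorphic to the exterior of a ball in $\R^3$, and in these coordinates
$$
|g_{ij}-\delta_{ij}|+r|\p g_{ij}|+r^2|\p^2 g_{ij}|\leq Cr^{-1},
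$$
where $r$ is the Euclidean distance to the origin.
\end{defi}

The isoperimetric profile of $M$ is
$$
A(v)=\inf\{\mathcal H^2(\p^*E): E\subset M \text{ has finite perimeter},\
\Vol(E)=v\}.
$$
For $x\in M$, let $(G_t)_{t\in\R}$ be a weak inverse mean curvature flow
issuing from $x$, in the sense of Huisken and Ilmanen \cite{HI} (see
Section 2). Let $H$ be the mean curvature of $K_t=\p G_t$, and put
$$
P(t)=\Area(K_t),\qquad W(t)=\int_{K_t}H^2 .
$$
The Hawking mass of $K_t$ is
$$
m_H(t)=(16\pi)^{-\frac32}P(t)^{\frac12}\,(16\pi-W(t)).
$$
As in \cite{Shi}, we write
$$
t(v)=\inf\{\tau:\Vol(G_\tau)\geq v\},\quad B(v)=P(t(v)),\quad
m(v)=m_H(t(v)).
$$
The following is the main result of \cite{Shi}.

\begin{theo}\label{main}
Let $(M,g)$ be AF and let $o\in M$. For each $v>0$ there is $\rho>0$ such
that the flow issuing from any $x\in M\setminus B_\rho(o)$ satisfies
\begin{equation}\label{shi}
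A(v)\leq(36\pi)^{\frac13}\left(\int_0^v
\Big(1-(16\pi)^{\frac12}B(s)^{-\frac12}m(s)\Big)^{\frac12}ds
\right)^{\frac23}.
\end{equation}
\end{theo}

Shi assumes that the scalar curvature is nonnegative. Our proof of Theorem
\ref{main} does not use this hypothesis. It is needed only to give the
Hawking mass a sign, and hence in his rigidity theorem, which we also prove.

\begin{theo}\label{rigidity}
Let $(M,g)$ be AF with nonnegative scalar curvature. Then
$A(v_0)=(36\pi)^{\frac13}v_0^{\frac23}$ for some $v_0>0$ if and only if
$(M,g)$ is isometric to $\R^3$.
\end{theo}

The proof in \cite{Shi} has two parts. The first bounds $B(v)$ by the right
side of \eqref{shi}, through a differential inequality for $t(v)$ obtained
by elliptic regularization. Later authors carry out estimates of this kind
directly on the weak flow, with the coarea formula and H\"older's inequality
on each level set; see \cite{BFM} and \cite[Lemma 4.1]{AFNP}. The second and
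harder part deals with the volumes that the flow jumps over. For these, Shi
proves that the profile of the exterior region is monotone. He compactifies
the end, solves a constrained area minimization problem, and applies an area
estimate of Meeks and Yau. Monotonicity of the profile plays the same role
in \cite[Appendix K]{CCE} and \cite[Section 3]{BF}. In \cite{BF} it is
derived from the generalized existence and the regularity of isoperimetric
regions, together with mean curvature flow with surgery.

We do not need the profile to be monotone. We stop the flow at the time $T$
when its \emph{area} equals $A(v)$. This time always exists, because the
area does not jump. If $G_T$ had volume greater than $v$, we could cut an
earlier $G_t$ down to volume $v$ with a coordinate sphere, and obtain a set
of perimeter less than $A(v)$. So $\Vol(G_T)\leq v$, and one application of
H\"older's inequality on $G_T$ gives \eqref{shi}.

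The tools are familiar ones. Lemma \ref{holder} is an integrated form of the
computation of Brendle and Chodosh \cite[Proposition 3]{BC}. Lemma \ref{cut}
is the standard calibration argument for a mean convex foliation; Ritor\'e
\cite{Ri} has used such foliations to study monotonicity of the profile.
Lemma \ref{far} keeps the flow in the end of $M$, a fact used without proof
in \cite{Shi}. Its proof is an oscillation argument of the type found in
\cite[Section 7]{HI}; for other confinement estimates see \cite{Xu, AFNP}.
For Theorem \ref{rigidity} we follow Shi's plan of showing that the end is
flat and then applying the positive mass theorem. The Codazzi equation takes
the place of the rigidity analysis of the flow in \cite[Section 8]{HI}.

Section 2 lists the facts about the weak flow that we quote, and Section 3
contains the proofs.

\section{Preliminary}

Fix $r_0$ so large that on the part $\{r\geq r_0\}$ of the end, lengths in
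$g$ and Euclidean lengths differ by a factor of at most $2$, and
\begin{equation}\label{convex}
\dv X>0,\qquad\text{where } X=\frac{\nabla r}{|\nabla r|}.
\end{equation}
This is possible since $\dv X=2r^{-1}+O(r^{-2})$. Extend $r$ continuously to
$M$, with $0<r<r_0$ off this part of the end. For $s\geq r_0$, put
$S_s=\{r=s\}$ and $\Omega_s=\{r<s\}$.

The flow issuing from $x$ is described by a locally Lipschitz function $u$
on $M\setminus\{x\}$ which solves
$$
\dv\Big(\frac{\nabla u}{|\nabla u|}\Big)=|\nabla u|
$$
in the weak sense of \cite{HI}, and which tends to $-\infty$ at $x$ and to
$+\infty$ at infinity. One sets $G_t=\{x\}\cup\{u<t\}$. As in \cite{Shi} and
\cite[Lemma 8.1]{HI}, $u$ is a locally uniform limit of functions $u_i-c_i$.
Here the $c_i$ are constants, and $u_i$ is the proper weak solution starting
from a geodesic ball $B_{\mu_i}(x)$, with $\mu_i\to0$. Everything below
applies to any such limit.

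Theorem \ref{main} uses four basic properties of the flow.

\begin{enumerate}
\item[(a)] $G_t$ is a bounded connected open set with $C^{1,\alpha}$
boundary, and no bounded set containing it has smaller perimeter
\cite[Theorem 1.3, Property 1.4, proof of Lemma 4.2]{HI}.

\item[(b)] $P(t)=P(0)e^t$ \cite[Lemma 1.6]{HI}.

\item[(c)] $K_t$ has bounded weak mean curvature $H$. For almost every $t$,
we have $H=|\nabla u|>0$ almost everywhere on $K_t$
\cite[Section 1 and Lemma 5.1]{HI}.

\item[(d)] There is a constant $C_0$, depending only on $(M,g)$ and $r$,
such that
$$
|\nabla u(y)|\leq C_0\Big(\frac1{r(y)}+\frac1{d(x,y)}\Big)
\quad\text{for almost every } y.
$$
\end{enumerate}

Property (d) is the gradient estimate in the existence theorem
\cite[Theorem 3.1]{HI}. That estimate gives $|\nabla u_i(y)|\leq C/\ell$
whenever $B_\ell(y)$ misses the initial ball and $\ell\leq\sigma(y)$. The
radius $\sigma(y)$ of \cite[Definition 3.3]{HI} depends only on the metric
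near $y$, and $\sigma\geq cr$ for some $c>0$ on an AF manifold. Taking
$\ell=\min\{cr(y),d(x,y)/2\}$ and letting $i\to\infty$ gives (d).

The function $W$ is Borel. Indeed, it is the supremum of
$\int_{K_t}(2\dv_{K_t}Y-|Y|^2)$ over a countable family of smooth vector
fields $Y$, and these integrals are left continuous in $t$ by
\cite[(1.10)]{HI}.

For Theorem \ref{rigidity} only, we need two more results. We write $R_g$
for the scalar curvature and $h^\circ$ for the trace-free second fundamental
form.

\begin{enumerate}
\item[(e)] (Geroch monotonicity \cite[Formulas 5.7 and 5.8]{HI}.) For
$t_1<t_2$,
$$
m_H(t_2)-m_H(t_1)\geq
(16\pi)^{-\frac32}\int_{t_1}^{t_2}P(t)^{\frac12}Q(t)\,dt,
$$
where, with derivatives along $K_t$ taken in the weak sense,
$$
Q(t)=8\pi-4\pi\chi(K_t)
+\int_{K_t}\Big(2\frac{|\nabla H|^2}{H^2}+|h^\circ|^2+R_g\Big).
$$

\item[(f)] (Positive mass theorem \cite{SY}, \cite[Chapter 3]{Lee}.) An AF
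manifold with nonnegative integrable scalar curvature and zero ADM mass is
isometric to $\R^3$.
\end{enumerate}

\section{Proof of the main theorems}

Theorem \ref{main} follows from three lemmas. The first one holds for every
$x$, whether or not the flow jumps.

\begin{lemm}\label{holder}
For every $T\in\R$,
$$
P(T)^{\frac32}\leq\frac32\int_{G_T}W(u)^{\frac12}.
$$
\end{lemm}

\begin{proof}
By (b), the integral $I=\int_{-\infty}^TP(t)^{\frac32}dt$ equals
$\frac23P(T)^{\frac32}$. Let $D=G_T\cap\{\nabla u\neq0\}$. By the coarea
formula, the preimage under $u$ of a null set of times meets $D$ in a null
set. So (c) gives $0<W(u)<\infty$ almost everywhere on $D$. The coarea
formula and (c) also give
$$
\int_DP(u)^{\frac12}|\nabla u|=I,\qquad
\int_D\frac{P(u)^{\frac32}}{W(u)}|\nabla u|^3=I.
$$
Hence, by H\"older's inequality,
$$
I=\int_D\frac{P(u)^{\frac12}|\nabla u|}{W(u)^{\frac13}}\cdot W(u)^{\frac13}
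\leq I^{\frac13}\Big(\int_DW(u)^{\frac12}\Big)^{\frac23}.
$$
Therefore $I\leq\int_DW(u)^{\frac12}\leq\int_{G_T}W(u)^{\frac12}$.
\end{proof}

The second lemma says that cutting with a large coordinate sphere does not
increase the perimeter.

\begin{lemm}\label{cut}
Let $E\subset M$ be a bounded open set with $C^1$ boundary, and let
$s\geq r_0$. Then
\begin{equation}\label{cut1}
\Area(E\cap S_s)\leq\Area(\p E\cap\{r>s\}).
\end{equation}
Consequently, $E\cap\Omega_s$ has perimeter at most $\Area(\p E)$.
\end{lemm}

\begin{proof}
Let $\varphi=\min\{1,(r-s)_+/\epsilon\}$. By \eqref{convex},
$\dv(\varphi X)\geq|\nabla\varphi|$. The coarea formula and the divergence
theorem give
$$
\frac1\epsilon\int_s^{s+\epsilon}\Area(E\cap S_\lambda)\,d\lambda
=\int_E|\nabla\varphi|\leq\int_{\p E}\varphi
\leq\Area(\p E\cap\{r>s\}).
$$
Since $E$ is open, $\Area(E\cap S_\lambda)$ is lower semicontinuous in
$\lambda$, and \eqref{cut1} follows as $\epsilon\to0$. For the last
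assertion, note that $\p(E\cap\Omega_s)$ is contained in the union of
$\p E\cap\{r\leq s\}$ and $E\cap S_s$.
\end{proof}

The third lemma says that a flow which starts far out stays far out until
its area is large.

\begin{lemm}\label{far}
There is $c_0>0$, independent of $x$, with the following property. If
$L\geq r_0$, $r(x)\geq2L$ and $P(t)<c_0L^2$, then
$G_t\cap\Omega_L=\emptyset$.
\end{lemm}

\begin{proof}
Suppose that $G_t$ meets $\Omega_L$. It is connected and contains $x$, so
$u<t$ at some point of $S_L$. Since $d(x,S_L)\geq L/2$, property (d) gives
$|\nabla u|\leq6C_0/L$ near $S_L$. The intrinsic diameter of $S_L$ is at
most $2\pi L$. Thus $S_L\subset G_{t+C_1}$, where $C_1=12\pi C_0$. By
\eqref{cut1} with $E=G_{t+C_1}$, and by (b),
$$
\pi L^2\leq\Area(S_L)\leq P(t+C_1)=e^{C_1}P(t).
$$
So we may take $c_0=\pi e^{-C_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $A(v)>0$. Choose $L\geq r_0$ with $c_0L^2>A(v)$, and $\rho$
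with $\Omega_{2L}\subset B_\rho(o)$. Let $x\notin B_\rho(o)$. By (b), there
is a time $T$ with
$$
P(T)=A(v),
$$
and $G_T\cap\Omega_L=\emptyset$ by Lemma \ref{far}.

We claim that $\Vol(G_T)\leq v$. Otherwise $\Vol(G_t)>v$ for some $t<T$,
because $G_T=\bigcup_{t<T}G_t$. The continuous function
$s\mapsto\Vol(G_t\cap\Omega_s)$ vanishes at $s=L$ and exceeds $v$ for large
$s$, so it takes the value $v$. Lemma \ref{cut} then gives
$A(v)\leq P(t)<P(T)=A(v)$, which is absurd. We have shown, using also Lemma
\ref{holder}, that
\begin{equation}\label{key}
A(v)^{\frac32}\leq\frac32\int_{G_T}W(u)^{\frac12},\qquad \Vol(G_T)\leq v.
\end{equation}

It remains to change variables. The inequality $t(s)<\tau$ holds if
$s<\Vol(G_\tau)$ and fails if $s>\Vol(G_\tau)$. Hence the function $t(s)$ on
$(0,\Vol(G_T))$ has the same distribution as $u$ on $G_T$, and \eqref{key}
gives
$$
A(v)^{\frac32}\leq\frac32\int_0^{\Vol(G_T)}W(t(s))^{\frac12}ds
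\leq\frac32\int_0^vW(t(s))^{\frac12}ds.
$$
This is \eqref{shi}, since the definition of the Hawking mass says that
\[
W(t(s))=16\pi\Big(1-(16\pi)^{\frac12}B(s)^{-\frac12}m(s)\Big).\qedhere
\]
\end{proof}

We turn to rigidity, where the scalar curvature enters.

\begin{lemm}\label{positive}
Suppose that $R_g\geq0$ and $G_T\cap\Omega_{r_0}=\emptyset$. Then
$m_H(t)\geq0$ for all $t\leq T$. If $m_H(t)=0$ for some $t\leq T$, then
$\Ric(x)=0$.
\end{lemm}

\begin{proof}
Let $t\leq T$. By (a), $M\setminus\overline{G_t}$ has no bounded component,
since filling one in would reduce the perimeter. As $M$ has one end,
$M\setminus\overline{G_t}$ is connected, and so is $G_t$. If $K_t$ had more
than one component, then no single component would separate $M$. But $K_t$
lies in the coordinate end, so each component separates $M$ by the
Jordan--Brouwer theorem. Thus $K_t$ is connected, $\chi(K_t)\leq2$, and
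$Q\geq0$ almost everywhere on $(-\infty,T)$.

Next, $G_t$ shrinks to $x$ as $t\to-\infty$. Let $t$ be very negative, put
$\delta=d(x,K_t)$, and let $C$ denote constants independent of $t$. We have
$u=t$ at some point of $\p B_\delta(x)$, so (d) gives $u\geq t-C$ on this
sphere. The connected set $G_{t-C}$ therefore lies in $B_\delta(x)$. By (a)
and (b),
$$
P(t)\leq e^C\Area(\p B_\delta(x))\leq C\delta^2 .
$$
By (c) and (d), $H\leq C/\delta$ on $K_t$ for almost every such $t$, and
then $W(t)\leq C$. Hence $m_H\to0$ along a sequence of times tending to
$-\infty$. Now (e) yields
$$
m_H(t)\geq(16\pi)^{-\frac32}\int_{-\infty}^tP(\tau)^{\frac12}Q(\tau)\,d\tau
\geq0\qquad\text{for all } t\leq T.
$$

Suppose that $m_H(t)=0$. Then $Q(\tau)=0$ along a sequence
$\tau\to-\infty$. Each of these surfaces $K_\tau$ has constant mean
curvature, and so is smooth by elliptic regularity. Moreover $h^\circ=0$ and
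$R_g=0$ on it. In particular $R_g(x)=0$. The second fundamental form of
$K_\tau$ is parallel, so the Codazzi equation shows that every normal vector
of $K_\tau$ is an eigenvector of $\Ric$.

Given a nonzero $\xi\in T_xM$, choose a smooth function $f$ with
$\nabla f(x)=\xi$. At a maximum point of $f$ on $K_\tau$, the vector
$\nabla f$ is normal to $K_\tau$. Letting $\tau\to-\infty$, we find that
$\xi$ is an eigenvector of $\Ric(x)$. Since $\xi$ is arbitrary, $\Ric(x)$ is
a multiple of $g$. Its trace vanishes, so $\Ric(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
In $\R^3$ the equality holds by the classical isoperimetric inequality.
Conversely, suppose that $A(v_0)^{\frac32}=6\sqrt\pi\,v_0$. Take $\rho$,
$x\notin B_\rho(o)$ and $T$ as in the proof of Theorem \ref{main}, with
$v=v_0$. If $\Ric(x)\neq0$, then Lemma \ref{positive} gives $W(t)<16\pi$ for
all $t\leq T$, and \eqref{key} gives
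$$
A(v_0)^{\frac32}<6\sqrt\pi\,\Vol(G_T)\leq6\sqrt\pi\,v_0,
$$
a contradiction. Hence $\Ric=0$ outside $B_\rho(o)$, and in particular $R_g$
is integrable. The ADM mass is a constant multiple of
$$
\lim_{s\to\infty}\int_{S_s}\Big(\Ric-\frac12R_g\,g\Big)(r\p_r,X)
$$
(see \cite{MT}), so it is zero. By (f), $(M,g)$ is isometric to $\R^3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFNP} G. Antonelli, M. Fogagnolo, S. Nardulli and M. Pozzetta,
\emph{Positive mass and isoperimetry for continuous metrics with nonnegative
scalar curvature}, arXiv:2403.15972.

\bibitem{BF} L. Benatti and M. Fogagnolo, \emph{Isoperimetric sets in
nonnegative scalar curvature and their role through various concepts of
mass}, arXiv:2305.03643.

\bibitem{BFM} L. Benatti, M. Fogagnolo and L. Mazzieri, \emph{On the
isoperimetric Riemannian Penrose inequality}, arXiv:2212.10215.

\bibitem{BC} S. Brendle and O. Chodosh, \emph{A volume comparison theorem
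for asymptotically hyperbolic manifolds}, Comm. Math. Phys. \textbf{332}
(2014), 839--846.

\bibitem{CCE} A. Carlotto, O. Chodosh and M. Eichmair, \emph{Effective
versions of the positive mass theorem}, Invent. Math. \textbf{206} (2016),
975--1016.

\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature
flow and the Riemannian Penrose inequality}, J. Differential Geom.
\textbf{59} (2001), 353--437.

\bibitem{Lee} D. A. Lee, \emph{Geometric relativity}, Graduate Studies in
Mathematics 201, Amer. Math. Soc., 2019.

\bibitem{MT} P. Miao and L.-F. Tam, \emph{Evaluation of the ADM mass and
center of mass via the Ricci tensor}, Proc. Amer. Math. Soc. \textbf{144}
(2016), 753--761.

\bibitem{Ri} M. Ritor\'e, \emph{Continuity of the isoperimetric profile of a
complete Riemannian manifold under sectional curvature conditions},
arXiv:1503.07014.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{On the proof of the positive
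mass conjecture in general relativity}, Comm. Math. Phys. \textbf{65}
(1979), 45--76.

\bibitem{Shi} Y. Shi, \emph{The isoperimetric inequality on asymptotically
flat manifolds with nonnegative scalar curvature}, Int. Math. Res. Not.
(2016), no. 22, 7038--7050; arXiv:1503.02350.

\bibitem{Xu} K. Xu, \emph{Isoperimetry and the properness of weak inverse
mean curvature flow}, arXiv:2307.00725.

\end{thebibliography}

\end{document}
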